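\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{Def*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\CC}{\mathbf C}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[A local proof for walls in Milnor fiber complexes]{A local proof of the theorem on walls\\ in Milnor fiber complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller proved that the walls of a Milnor fiber complex are all Milnor
fiber complexes exactly when the diagram avoids $D_4$, $F_4$, $H_4$,
$G_{25}$, and $G_{26}$. We give a short elementary proof. One identity,
found by comparing two chambers of a wall, excludes all five diagrams.
Abramenko's theorem for finite Coxeter groups is obtained along the way
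and is not assumed. We also show that $G_{26}$ has to be added to the list
in Miller's second theorem, on Milnor walls, and we prove the corrected
statement.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
A wall of a finite Coxeter complex is a triangulated sphere, but it need
not be a Coxeter complex. By a theorem of Abramenko \cite{A}, the
subdiagrams responsible for this are $D_4$, $F_4$, and $H_4$. Miller
\cite{M} carried the question over to the Milnor fiber complexes of Orlik
\cite{O} and found two more such subdiagrams, $G_{25}$ and $G_{26}$.

Miller's proof quotes Abramenko's theorem for the real groups. For
$G_{25}$, $G_{26}$, and $G_{32}$ it takes the homotopy type of a wall from
Orlik's work and the number of its chambers from the Orlik--Solomon
coexponents, and then rules out the possible matches group by group.

The proof given here (of Theorem~\ref{Thm:A} below) needs none of these
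results, and no invariant theory. All chambers of a Milnor fiber complex
look alike. When two generators are conjugate, one wall has a chamber
belonging to each of them, and asking that these two look alike gives an
identity between two small numbers (Lemma~\ref{Lem:Key}). The identity
fails for each of the five diagrams.

We then turn to the second theorem of \cite{M}, which concerns Milnor
walls. It does not hold as stated, because $G_{26}$ is a counterexample.
Theorem~\ref{Thm:B} is the corrected form.

\subsection{Preliminaries}
Let $G$ be a finite group with generators $R=\{r_1,\ldots,r_n\}$ and
defining relations
\[
r_i^{p_i}=1,\qquad
\underbrace{r_ir_jr_i\cdots}_{m_{ij}}=\underbrace{r_jr_ir_j\cdots}_{m_{ij}}
\quad(i\neq j),
\]
where $p_i\geq2$ and $m_{ij}=m_{ji}\geq 2$. If $m_{ij}$ is odd, then $r_i$
and $r_j$ are conjugate in $\gen{r_i,r_j}$, and we require $p_i=p_j$. The
{\it diagram} has vertex set $R$, with an edge labeled $m_{ij}$ whenever
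$m_{ij}>2$ and with $r_i$ labeled $p_i$. A {\it subdiagram} is the diagram
induced on a subset of $R$. A path is abbreviated by its {\it symbol}
$p_1[m_{12}]p_2[m_{23}]\cdots p_n$. The number $n\geq0$ is the {\it rank}.
We write $J-s$ for $J\setminus\{s\}$.

The following standard facts make up the setting of the theorems.

\subsubsection{}\label{Pre:Class}
The connected diagrams are classified \cite{K}; see also \cite[\S2]{Go}.
Those of rank at least $3$ appear in Table~\ref{Table}.

\subsubsection{}\label{Pre:Rep}
The group $G$ has a faithful {\it canonical representation} on a unitary
space $V$ with a basis of unit vectors $\alpha_1,\ldots,\alpha_n$
\cite{C,K}. The generator $r_i$ fixes $\alpha_i^\perp$ pointwise and
multiplies $\alpha_i$ by $\exp(2\pi\sqrt{-1}/p_i)$. The inner product
$(\alpha_i,\alpha_j)$ depends only on $p_i[m_{ij}]p_j$. It is $0$ if
$m_{ij}=2$, it is $-1/\sqrt3$ for $3[3]3$, and it is $-1/\sqrt2$ for
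$2[4]3$. The {\it reflections} of $G$ are the conjugates of the nontrivial
powers of the generators. For $J\subset R$, faithfulness shows that
$G_J=\gen J$ is the group of the subdiagram~$J$.

\subsubsection{}\label{Pre:Complex}
The cosets $gG_J$, ordered by reverse inclusion, are the simplices of a
simplicial complex $\Delta$ on which $G$ acts from the left \cite{T,ORS}.
The vertices of $gG_J$ are the cosets $gG_{R-u}$ with $u\notin J$. The
maximal simplices, or {\it chambers}, are the elements of $G$. A complex
isomorphic to such a $\Delta$ is a {\it Milnor fiber complex}. If every
$p_i$ is $2$, then $\Delta$ is the Coxeter complex, which is the
triangulation of the real unit sphere by the reflecting hyperplanes.

Let $\Delta^g$ be the subcomplex of simplices fixed by $g$. The {\it walls}
are the $\Delta^r$ with $r$ a reflection. A wall contains no chamber of
$\Delta$, and by its own {\it chambers} we mean its simplices of dimension
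$n-2$. These have the form $g\gen u$ with $u\in R$. Conjugate reflections
have isomorphic walls.

\subsection{} The main result is the following.

\begin{thm}[Miller]\label{Thm:A}
The walls of $\Delta$ are all Milnor fiber complexes if and only if none of
$D_4$, $F_4$, $H_4$, $G_{25}$, $G_{26}$ is a subdiagram of the diagram of~$G$.
\end{thm}

\noindent
Section~\ref{S:A} contains the whole proof. A Milnor fiber complex can be a
sphere only if every $p_i$ is $2$, since the simplex $\gen{r_i}$ lies in
$p_i$ chambers. So the real case reads as follows.

\begin{cor*}[Abramenko]
The walls of a finite Coxeter complex are all Coxeter complexes if and only
if none of $D_4$, $F_4$, $H_4$ is a subdiagram.\qed
\end{cor*}

\subsection{} A Milnor wall is a wall in which the chambers of some chosen
types generate a Milnor fiber complex. Section~\ref{S:B} recalls the
definition and proves the following.

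\begin{thm}\label{Thm:B}
The walls of $\Delta$ are all Milnor walls if and only if none of
$D_4$, $F_4$, $H_4$, $G_{26}$ is a subdiagram of the diagram of~$G$.
\end{thm}

\noindent
This is \cite[Theorem~2]{M} with $G_{26}$ added to the list.
Proposition~\ref{Prop:G26} shows that the addition is necessary.

\begin{remark*}
Several ideas below come from earlier work. The use of links and joins
follows \cite{M}, and Proposition~\ref{Prop:Monomial} is the argument of
\cite[\S2.5]{M} with the symmetric groups included. Vertex degrees enter
Miller's treatment of $G_{26}$. For Coxeter groups, sorting the chambers of
a wall by conjugate generators underlies Brink's theorem on centralizers
\cite{B}, as Allcock explains in \cite{Al}. We know \cite{A} only at second
hand, and the real case of Lemma~\ref{Lem:Key} may be implicit there. The
groups $W$ in Proposition~\ref{Prop:Sections} were found by Coxeter
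\cite{C} from sections of regular complex polytopes.
\end{remark*}

\section{Milnor fiber complexes}\label{S:A}
\noindent
We describe links and joins in \S\ref{SS:Links}, prove the identity in
\S\ref{SS:Key}, and find the walls of the infinite families in
\S\ref{SS:Monomial}. Theorem~\ref{Thm:A} follows in \S\ref{SS:ProofA}.

\subsection{Links and joins}\label{SS:Links}
Write $\Delta_J$ for the Milnor fiber complex of $G_J$.

\begin{lem}\label{Lem:Links}
Let $J\subset R$ and $g\in G_J$.
\begin{enumerate}[\rm(i)]
\item The link of the simplex $G_J$ in $\Delta^g$ is $\Delta_J^g$.
\item If no edge joins $J$ to $K=R\setminus J$, then
$\Delta^g=\Delta_J^g*\Delta_K$.
\end{enumerate}
In particular, links and joins of Milnor fiber complexes are Milnor fiber
complexes.
\end{lem}

\begin{proof}
The simplices having $G_J$ as a face are the cosets contained in $G_J$, and
these are the simplices of $\Delta_J$. This gives (i). In (ii) we have
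$G=G_J\times G_K$, so a simplex of $\Delta$ is the product of a simplex of
$\Delta_J$ and a simplex of $\Delta_K$, and $g$ acts on the first factor.
For the last sentence take $g=1$, and note that every simplex is a
translate of some $G_J$.
\end{proof}

\subsection{Two chambers of a wall}\label{SS:Key}
For $s\in J\subset R$ let $c_J(s)$ be the number of chambers of the wall
$\Delta_J^s$. By Lemma~\ref{Lem:Links}(i) it is also the number of chambers
of $\Delta^s$ that have $G_J$ as a face.

\begin{lem}\label{Lem:Key}
Suppose that $t$ is the only neighbor of $s$ in the diagram and that their
edge has an odd label. If $\Delta^s$ is a Milnor fiber complex, then
\begin{equation}\label{Eq:Key}
c_{R-s}(t)=|G_{R-s-t}|.
\end{equation}
\end{lem}

\begin{proof}
Define the weight of a chamber of a wall by counting, for each of its
vertices, the chambers of the wall through that vertex, and adding the
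results. A Milnor fiber complex has a group of automorphisms that is
transitive on chambers, so all chambers of $\Delta^s$ have the same weight.
Since $s$ and $t$ are conjugate, $\Delta^s\cong\Delta^t$. Hence the chamber
$\gen s$ of $\Delta^s$ and the chamber $\gen t$ of $\Delta^t$ have equal
weights:
\[
\sum_{u\neq s}c_{R-u}(s)=\sum_{u\neq t}c_{R-u}(t).
\]
For $u\neq s,t$ the two terms indexed by $u$ agree, because $s$ and $t$ are
conjugate in $G_{R-u}$. What remains is $c_{R-t}(s)=c_{R-s}(t)$. Now $s$ is
an isolated vertex of $R-t$, so $\Delta_{R-t}^s=\Delta_{R-s-t}$ by
Lemma~\ref{Lem:Links}(ii). This complex has $|G_{R-s-t}|$ chambers.
\end{proof}

\subsection{Symmetric and monomial groups}\label{SS:Monomial}
For $m\geq1$ let $G(m,1,k)$ be the group of $k\times k$ permutation
matrices with the $1$'s replaced by arbitrary $m$-th roots of unity. Its
generators are the transpositions $r_i=(i\ \,i{+}1)$ for $i<k$ and, when
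$m>1$, the matrix $r_k={\rm diag}(1,\ldots,1,\exp(2\pi\sqrt{-1}/m))$. Thus
$G(1,1,k)$ is the symmetric group $S_k$, of type $A_{k-1}$.

\begin{prop}\label{Prop:Monomial}
For $k\geq2$, every wall of the complex of $G(m,1,k)$ is isomorphic to the
complex of $G(m,1,k-1)$.
\end{prop}

\begin{proof}
Let $P_k$ be the set of nonzero vectors in $\CC^k$ whose nonzero
coordinates are $m$-th roots of unity, with $(1,\ldots,1)$ left out if
$m=1$. Put $x\leq y$ if $x$ arises from $y$ by changing some coordinates to
$0$. Let $b_j=(1,\ldots,1,0,\ldots,0)$ have $j$ ones. Each chain in $P_k$
is a translate of exactly one chain $b_{j_1}<\cdots<b_{j_l}$. The
stabilizer of the latter is
\[
S_{j_1}\times S_{j_2-j_1}\times\cdots\times S_{j_l-j_{l-1}}\times G(m,1,k-j_l),
\]
which is generated by the $r_i$ with $i\notin\{j_1,\ldots,j_l\}$. So
$\Delta$ is equivariantly isomorphic to the complex of chains in $P_k$.

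The fixed space $H$ of a reflection has an equation $x_i=\zeta x_j$ with
$\zeta^m=1$, or (if $m>1$) $x_i=0$. Its wall consists of the chains in
$P_k\cap H$. Deleting the coordinate $x_i$ is an isomorphism of posets from
$P_k\cap H$ to $P_{k-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:A}}\label{SS:ProofA}

\subsubsection*{Diagrams containing one of the five.}
By Lemma~\ref{Lem:Links}, if a wall $\Delta_J^s$ is not a Milnor fiber
complex, then neither is $\Delta^s$. So we may assume that the diagram is
itself one of the five. For $D_4$ let $s$ be an end vertex and $t$ the
center. Otherwise let $s,t$ be the first two vertices of the symbol. The
two sides of \eqref{Eq:Key} are as follows.
\begin{center}
\medskip
\begin{tabular}{llllc}
\toprule
$G$ & Symbol & $G_{R-s}$ & $c_{R-s}(t)$ & $|G_{R-s-t}|$\\
\midrule
$D_4$    &                 & $A_3$      & a multiple of $3$ & $4$\\
$H_4$    & $2[3]2[3]2[5]2$ & $H_3$      & a multiple of $3$ & $10$\\
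$G_{25}$ & $3[3]3[3]3$     & $3[3]3$    & a multiple of $2$ & $3$\\
$F_4$    & $2[3]2[4]2[3]2$ & $G(2,1,3)$ & $|G(2,1,2)|=8$    & $6$\\
$G_{26}$ & $3[3]3[4]2$     & $G(3,1,2)$ & $|G(3,1,1)|=3$    & $2$\\
\bottomrule
\end{tabular}
\medskip
\end{center}
In the first three rows the generators $u\in R-s$ are all conjugate in
$G_{R-s}$. So $t$ has the same number of fixed points on each of the sets
$G_{R-s}/\gen u$, and $|R-s|$ divides $c_{R-s}(t)$. In the last two rows
$c_{R-s}(t)$ comes from Proposition~\ref{Prop:Monomial}. In every row
\eqref{Eq:Key} fails, so $\Delta^s$ is not a Milnor fiber complex.

\subsubsection*{Diagrams containing none of the five.}
Each reflection lies in the group of one connected component, so by
Lemma~\ref{Lem:Links}(ii) we may assume that the diagram is connected. By
Table~\ref{Table}, either $G$ is one of $A_n$, $G(m,1,n)$, $H_3$, or its
rank is at most $2$. Proposition~\ref{Prop:Monomial} settles the two
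families.

A wall for $H_3$ is a great circle with a centrally symmetric
triangulation. It is therefore a $2k$-gon with $k\geq2$, the complex of
$2[k]2$.

In rank $1$ the wall is $\{\emptyset\}$, the complex of the trivial group.

In rank $2$ a wall is a set of $k$ points, which is the complex of the
cyclic group $Z_k$ provided that $k\geq2$. It is enough to show that each
generator, say $r_1$, fixes two vertices. If $m_{12}$ is odd, then $r_1$ is
conjugate to $r_2$, so it fixes a coset of $\gen{r_1}$ and a coset of
$\gen{r_2}$. If $m_{12}$ is even, then $G$ maps onto the abelian group
$Z_{p_1}\times Z_{p_2}$, and the conjugates of $r_1$ lie in one fiber. So at
least $p_1p_2$ elements $g$ commute with $r_1$, and they give at least
$p_2$ fixed vertices $g\gen{r_1}$.\qed

\section{Milnor walls}\label{S:B}
\noindent
For $S\subset R$ let $\Delta^r(S)$ be the subcomplex generated by those
chambers $g\gen u$ of the wall $\Delta^r$ for which $u\in S$. In the
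notation of \cite{M} this is $(\Delta^r)_{\mathcal F}$ with
$\mathcal F=\{R-u: u\in S\}$.

\begin{Def*}[Miller]
The wall $\Delta^r$ is a {\it Milnor wall} if some $\Delta^r(S)$ is a Milnor
fiber complex of dimension $n-2$.
\end{Def*}

If $r$ fixes $gG_J$, then $g^{-1}rg$ is a reflection of $G_J$ and so fixes
some $h\gen u\subset G_J$. Hence $\Delta^r(R)=\Delta^r$, and a wall that is
a Milnor fiber complex is a Milnor wall.

For $s\in R$ put $\Sigma_s=\Delta^s(\{s\})$, and let $C_s$ be the
centralizer of $s$ in $G$. The coset $g\gen s$ is fixed by $s$ when
$g^{-1}sg\in\gen s$, and by comparing determinants this means $g\in C_s$.
Thus
\begin{equation}\label{Eq:Sigma}
\Sigma_s=\{gG_J: g\in C_s,\ s\in J\subset R\}.
\end{equation}

In this section we also use the basic degrees $d_1,\ldots,d_n$; see
\cite{LT}. If the diagram is connected, then $G$ has order $\prod d_i$, it
has $\sum(d_i-1)$ reflections, and its scalars form a cyclic group of order
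$\gcd(d_1,\ldots,d_n)$. The degrees that we need are
\[
3[3]3:\ 4,6;\qquad G_{25}:\ 6,9,12;\qquad G_{26}:\ 6,12,18;\qquad
G_{32}:\ 12,18,24,30.
\]
In particular $3[3]3$ contains $-1$. So when $r_1,r_2$ span a subdiagram
$3[3]3$, there is an element $z\in\gen{r_1,r_2}$ that is $-1$ on the span of
$\alpha_1,\alpha_2$ and the identity on its orthogonal complement.

\begin{prop}\label{Prop:Sections}
Let $G$ be $3[3]3$, $G_{25}$, or $G_{32}$, and let $W$ be $Z_2$, $2[4]3$, or
$2[4]3[3]3$, respectively. Then $C_{r_1}=\gen{r_1,z,r_3,\ldots,r_n}$, and
$\Sigma_{r_1}$ is isomorphic to the complex of~$W$.
\end{prop}

\begin{proof}
The group $C=C_{r_1}$ contains $z,r_3,\ldots,r_n$ and acts on
$H=\alpha_1^\perp$. There $z$ is the reflection of order $2$ along the unit
vector $\beta=\sqrt{3/2}\,(\alpha_2+\alpha_1/\sqrt3)$. When $\alpha_3$ and
$\alpha_4$ are present, $(\beta,\alpha_3)=-1/\sqrt2$ and
$(\beta,\alpha_4)=0$. By \S\ref{Pre:Rep}, the elements $z,r_3,\ldots,r_n$
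act on $H$ as the generators of $W$ in its canonical representation. So the
image of $C$ in ${\rm GL}(H)$ contains $W$, while the kernel contains
$\gen{r_1}$.

Every reflection of $G$ is conjugate to exactly one of $r_1$ and
$r_1^{-1}$, so $r_1$ has $\frac12\sum(d_i-1)=4$, $12$, $40$ conjugates in
the three cases. Hence $|C|=6$, $54$, $3888$, which is $3|W|$ each time.
It follows that $C/\gen{r_1}=W$ and $C=\gen{r_1,z,r_3,\ldots,r_n}$.

Now let $r_1\in J\subset R$. The component of $r_1$ in the subdiagram $J$ is
$\{r_1\}$ or one of our three diagrams, and the other components commute
with $r_1$. By what was just proved, $C\cap G_J$ is generated by $J$ with
$r_2$, if present, replaced by $z$. So $(C\cap G_J)/\gen{r_1}$ is the
subgroup of $W$ generated by the generators that correspond to $J-r_1$. By
\eqref{Eq:Sigma}, the map $gG_J\mapsto g(C\cap G_J)/\gen{r_1}$ is an
isomorphism from $\Sigma_{r_1}$ to the complex of~$W$.
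\end{proof}

\begin{prop}\label{Prop:G26}
For $G=G_{26}$, with symbol $3[3]3[4]2$, the wall $\Delta^{r_1}$ is not a
Milnor wall.
\end{prop}

\begin{proof}
The element $r_1$ has order $3$, so it fixes no coset of $\gen{r_3}$, and it
is conjugate to $r_2$. So a one-dimensional $\Delta^{r_1}(S)$ is the whole
wall, or $\Sigma_{r_1}$, or a translate of $\Sigma_{r_2}$. The whole wall
was excluded in \S\ref{SS:ProofA}. A Milnor fiber complex of rank $2$ is a
connected graph, because its group is generated by the stabilizers of the
two ends of an edge. We show that $\Sigma_{r_1}$ and $\Sigma_{r_2}$ are
disconnected.

Let $s\in\{r_1,r_2\}$, and let $D$ be generated by the two groups
$C_s\cap\gen{s,u}$ with $u\in R-s$. If edges $g\gen s$ and $h\gen s$ of
$\Sigma_s$ share a vertex, then $g^{-1}h\in D$. So $\Sigma_s$ can be
connected only if $D=C_s$. The degrees show that $G$ contains the scalars
$-1$ and $\omega=\exp(2\pi\sqrt{-1}/3)$, and these lie in $C_s$.

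If $s=r_1$, then $D=\gen{r_1,z,r_3}$ by Proposition~\ref{Prop:Sections} for
$3[3]3$. On the plane $\alpha_1^\perp$ these three generators have
determinant $\pm1$, but $\omega$ has determinant $\omega^2$. Hence
$\omega\notin D$.

If $s=r_2$, then $C_s\cap\gen{r_2,r_3}$ is the diagonal subgroup
$Z_3\times Z_3$ of $G(3,1,2)$. Both this group and $\gen{r_1,r_2}$ are
generated by elements of order $3$, so $\det^3=1$ on $D$. Since $V$ has
dimension $3$, we get $-1\notin D$.
\end{proof}

\begin{remark*}
Proposition~\ref{Prop:G26} contradicts item (b) in \S3.1 of the arXiv
version of \cite{M}, according to which a suitable $\Delta^r(S)$ is the
complex of $G(3,1,2)$ or $G(6,1,2)$. The failure is only one of
connectedness. The graph $\Sigma_{r_1}$ is bipartite with all vertices of
degree $2$, so each of its components is a Coxeter complex.
\end{remark*}

\subsection{Proof of Theorem~\ref{Thm:B}}
Let $J$ be a connected component of the diagram, let $K=R\setminus J$, and
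let $r\in G_J$ be a reflection. Lemma~\ref{Lem:Links}(ii) gives
$\Delta^r(S)=\Delta_J^r(S\cap J)*\Delta_K$, and the first factor is the link
of any chamber of the second. By the same lemma, $\Delta^r$ is a Milnor wall
exactly when $\Delta_J^r$ is one. So we may assume that the diagram is
connected.

Suppose that it contains $D_4$, $F_4$, or $H_4$. Then $G$ is a Coxeter group
and each wall is a sphere of dimension at least $2$. A proper nonempty set
of chambers of such a sphere has a face of codimension $1$ that lies in
just one of them, and this never happens in a Milnor fiber complex. So a
Milnor wall is itself a Milnor fiber complex, and by Theorem~\ref{Thm:A}
some wall is not a Milnor wall.

If the diagram contains $G_{26}$, then $G=G_{26}$ and
Proposition~\ref{Prop:G26} applies.

If $G$ is $G_{25}$ or $G_{32}$, then every wall is a translate of
$\Delta^{r_1}$, which is a Milnor wall by
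Proposition~\ref{Prop:Sections}. In all remaining cases the walls are
Milnor fiber complexes by Theorem~\ref{Thm:A}.\qed

\begin{table}[ht]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
$G$ & Symbol & Contains\\
\midrule
$A_n$ & $2[3]2\cdots2[3]2$ & none\\
$G(m,1,n)$, $m\geq2$ & $2[3]2\cdots2[4]m$ & none\\
$H_3$ & $2[3]2[5]2$ & none\\
$D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$ & branched Coxeter diagrams & $D_4$\\
$F_4$ & $2[3]2[4]2[3]2$ & $F_4$\\
$H_4$ & $2[3]2[3]2[5]2$ & $H_4$\\
$G_{25}$ & $3[3]3[3]3$ & $G_{25}$\\
$G_{26}$ & $3[3]3[4]2$ & $G_{26}$\\
$G_{32}$ & $3[3]3[3]3[3]3$ & $G_{25}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The connected diagrams of rank at least $3$, and which of the five
diagrams of Theorem~\ref{Thm:A} they contain.}
\label{Table}
\end{table}

\end{document}
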